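\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exx}[thm]{Example}
\newenvironment{ex}
{\pushQED{\qed}\exx}
{\popQED\endexx}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}

\title{Cyclic orderings of gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Kajitani, Ueno and Miyano conjectured in 1988 that the elements of a uniformly dense matroid of rank $r$ can be placed on a circle so that any $r$ consecutive elements form a basis. Van den Heuvel and Thomass\'e proved this when $r$ is coprime to the number of elements. We consider the opposite extreme, where the ground set is a disjoint union of bases, and prove the conjecture in this case for all gammoids. For laminar matroids, lattice path matroids and their duals we prove the conjecture with no arithmetic restriction.
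\end{abstract}

\maketitle

\section{Cyclic orderings}
Let $M$ be a matroid on a finite set $E$, with rank function $\rk$. Throughout the paper $n=|E|$ and $r=\rk(E)$, and we assume $r \ge 1$. We write $M|Y$, $M/Y$ and $M^*$ for restriction, contraction and dual, and refer to \cite{Ox} for background on matroids.

\begin{defi}
Place the elements of $E$ on a circle. A set of $r$ consecutive elements is called a \emph{window}. The placement is a \emph{cyclic ordering} of $M$ if every window is a basis.
\end{defi}

Each element lies in $r$ of the $n$ windows, and a basis has at most $\rk(Y)$ elements in a set $Y$. So a matroid with a cyclic ordering satisfies
\begin{equation}\label{eq:dense}
r\,|Y| \le n \rk(Y) \quad \text{for all } Y \subseteq E.
\end{equation}
A matroid satisfying (\ref{eq:dense}) is called \emph{uniformly dense}. When $n=kr$ for an integer $k$, the partition theorem of Edmonds \cite{Ed} says that (\ref{eq:dense}) holds exactly when $E$ is a disjoint union of $k$ bases.

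\begin{conj}[Kajitani--Ueno--Miyano 1988]\label{conj}
Every uniformly dense matroid has a cyclic ordering.
\end{conj}

The conjecture comes from \cite{KUM}. Van den Heuvel and Thomass\'e \cite{HT} proved it when $\gcd(n,r)=1$. It was proved for sparse paving matroids by Bonin \cite{Bo} and for paving matroids by McGuinness \cite{McG}. B\'erczi, J\'anosik and M\'atrav\"olgyi \cite{BJM} proved it for split matroids whose ground set is a disjoint union of bases. The case $n=2r$ would follow from Gabow's conjecture on serial exchanges \cite{Ga}. That conjecture is known for several classes, among them strongly base orderable matroids and regular matroids; see \cite{BLRT} for a recent list.

These results on two bases do not extend formally to three or more. One can order $B_1$ and $B_2$ compatibly, then $B_2$ and $B_3$, and so on, but nothing guarantees that the last basis returns to $B_1$ in the order we started with.

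\begin{ex}\label{ex:triangle}
Let $M$ be the cycle matroid of a triangle with doubled edges. Its ground set consists of three parallel pairs $\{a,a'\}$, $\{b,b'\}$, $\{d,d'\}$, so $n=6$ and $r=2$. The sequence
\[
b,\ d,\ a,\ d',\ b',\ a'
\]
is a cyclic ordering. The easiest way to obtain a cyclic ordering would be to split $E$ into two triples such that any choice of one element from each triple is a basis, and then alternate between the triples. This is impossible here, since each parallel pair would have to lie inside one of the triples.
\end{ex}

Two elementary reductions will be used later on.

\begin{lem}\label{lem:basic}
Let $M$ be uniformly dense.
\begin{enumerate}
\item\label{basic1} If $r<n$ then $M^*$ is uniformly dense, and $M$ and $M^*$ have the same cyclic orderings.
\item\label{basic2} Suppose equality holds in (\ref{eq:dense}) for a set $Y$ with $\emptyset \ne Y \ne E$. Then $M|Y$ and $M/Y$ are uniformly dense. If both have cyclic orderings, then so does $M$.
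\end{enumerate}
\end{lem}
\begin{proof}
The rank of a set $Z$ in $M^*$ is
\[
|Z|+\rk(E \setminus Z)-r \ \ge\ |Z|+\frac{r}{n}(n-|Z|)-r \ =\ \frac{n-r}{n}|Z|,
\]
so $M^*$ is uniformly dense. The complement of $r$ consecutive elements is a set of $n-r$ consecutive elements. This proves (\ref{basic1}).

For (\ref{basic2}), write $n/r=p/q$ in lowest terms. There are positive integers $a$ and $b$ such that $M|Y$ has $ap$ elements and rank $aq$, while $M/Y$ has $bp$ elements and rank $bq$. Uniform density of $M|Y$ is immediate. For $Z \subseteq E \setminus Y$ we have $\rk(Z \cup Y)-\rk(Y) \ge \frac{r}{n}|Z|$, which gives uniform density of $M/Y$.

Cut a cyclic ordering of $M|Y$ into $p$ blocks of length $a$, cut one of $M/Y$ into $p$ blocks of length $b$, and alternate between the two kinds of blocks. The positions of $Y$ then form a pattern of period $a+b$. A window has length $q(a+b)$, so it consists of $aq$ consecutive elements of the first ordering and $bq$ consecutive elements of the second. It is the union of a basis of $M|Y$ and a basis of $M/Y$, and hence a basis of $M$.
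\end{proof}

\section{Gammoids}
Gammoids were introduced through linkages in directed graphs. We work with an equivalent description by products of sets of variables. Recall that a \emph{transversal} of sets $X_1, \ldots, X_s$ is a set of $s$ distinct elements $x_1, \ldots, x_s$ with $x_j \in X_j$. We say that $x_j$ \emph{represents} $X_j$. If the elements are regarded as variables, the transversals are the squarefree monomials in the product $X_1 \cdots X_s$.

\begin{defi}\label{def:gammoid}
A matroid $M$ on $E$ is a \emph{gammoid} if there are a finite set $C$, disjoint from $E$, and sets $X_1, \ldots, X_s \subseteq E \cup C$ such that
\[
B \subseteq E \text{ is a basis of } M \iff B \cup C \text{ is a transversal of } X_1, \ldots, X_s.
\]
We call $(C; X_1, \ldots, X_s)$ a \emph{presentation} of $M$.
\end{defi}

This agrees with the usual definition, because gammoids are exactly the contractions of transversal matroids, and a transversal matroid of rank $s$ can be presented by $s$ sets. We also need the fact that the dual of a gammoid is a gammoid. For these results see \cite{IP} and \cite{Ox}. The class of gammoids contains transversal matroids and their duals, laminar matroids, lattice path matroids, positroids, and cycle matroids of series-parallel graphs.

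The transversal matroids are the case $C=\emptyset$. For them there is the following result from \cite{BSY}.

\begin{thm}[B\'erczi--Schwarcz--Yamaguchi 2021]\label{thm:BSY}
If the ground set of a transversal matroid of rank $r$ is a disjoint union of $k$ bases, then it can be partitioned into $r$ sets of size $k$ all of whose transversals are bases.
\end{thm}

Running through these $r$ sets in turn gives a cyclic ordering. This argument does not work for gammoids. The matroid in Example \ref{ex:triangle} is a gammoid, with presentation
\begin{equation}\label{eq:triangle}
C=\{c\}, \quad X_1=\{a,a',c\}, \quad X_2=\{b,b',c\}, \quad X_3=\{d,d',c\},
\end{equation}
and it has no such partition. In fact it is shown in \cite{BSY} that reducing a gammoid covered by $k$ independent sets to a partition matroid can require classes of size $2k-2$. Our main result is that the cyclic ordering exists nevertheless.

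\begin{thm}\label{thm:main}
Let $M$ be a uniformly dense gammoid of rank $r$ on $n$ elements. If $r$ divides $n$, or $n-r$ divides $n$, then $M$ has a cyclic ordering. In particular, every gammoid whose ground set is a disjoint union of bases has a cyclic ordering.
\end{thm}

We prove this in Section \ref{sec:proof}. The theorem does not settle Conjecture \ref{conj} for all gammoids. The smallest parameters covered neither by it nor by \cite{HT} are $n=10$ with $r=4$ or $r=6$. In Section \ref{sec:interval} we remove the divisibility assumption for laminar and lattice path matroids.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The matrices below come from Nicklasson's work \cite{N} on toric ideals of products of polymatroids. There a product of $k$ bases is lifted to a matrix with one column for each factor, and the entries are moved around within the columns. A chain of exchanges that returns to a column is shortened, after which the remaining changes can be collected in a single row. We use the same matrices for the product $X_1 \cdots X_s$. A standard cycle-cancelling argument removes all closed chains of columns at once. We then collect entries of two columns into a single column, which can be split off. Forests were also used in the study of gammoid presentations in \cite{BSY}.

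\begin{defi}
A \emph{table} is a $k \times s$ matrix $T=(f_{ij})$, with rows indexed by $\Z/k\Z$, whose entries are symbols of two kinds. Each \emph{free} symbol occurs exactly once in $T$, and each \emph{fixed} symbol occurs exactly once in every row.
\end{defi}

Let $C$ be the set of fixed symbols of $T$, and let $X_j(T)$ be the set of symbols in column $j$. Every row contains $r=s-|C|$ free symbols, and for tables we allow $r=0$. A set $W$ of free symbols is \emph{good} for $T$ if $W \cup C$ is a transversal of $X_1(T), \ldots, X_s(T)$.

Suppose the free symbols of each row $i$ are arranged in a word $w_i$. For $0 \le t \le r$, let $W(i,t)$ be the set consisting of the last $r-t$ letters of $w_i$ and the first $t$ letters of $w_{i+1}$. These sets are the windows of the cyclic word $w_1 \cdots w_k$. We call $T$ \emph{orderable} if the words can be chosen so that every $W(i,t)$ is good.

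Finally, let $\Gamma(T)$ be the simple bipartite graph whose vertices are the fixed symbols and the columns, with $c$ joined to $j$ when $c$ occurs in column $j$.

\begin{lem}\label{lem:forest}
Let $M$ be a gammoid with presentation $(C;X_1, \ldots, X_s)$, and suppose $E$ is a disjoint union of $k$ bases. Then there is a $k \times s$ table $T$, with free symbols $E$ and fixed symbols $C$, such that $X_j(T) \subseteq X_j$ for all $j$ and $\Gamma(T)$ is a forest.
\end{lem}
\begin{proof}
For each of the $k$ bases $B$, choose a way of representing $X_1, \ldots, X_s$ by the elements of $B \cup C$. Let $m(x,j)$ be the number of times $x$ represents $X_j$. These nonnegative integers satisfy $m(x,j)=0$ for $x \notin X_j$, and
\begin{equation}\label{eq:margins}
\sum_x m(x,j)=k, \qquad \sum_j m(c,j)=k, \qquad \sum_j m(e,j)=1
\end{equation}
for all columns $j$, all $c \in C$ and all $e \in E$. Among all systems of nonnegative integers with these properties, choose one with the fewest nonzero terms.

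Suppose the pairs $(c,j)$ with $c \in C$ and $m(c,j)>0$ contain a cycle. The cycle has even length, so we can colour its edges alternately red and blue. Let $\varepsilon$ be the least value of $m$ on a red edge. Subtract $\varepsilon$ on the red edges and add $\varepsilon$ on the blue edges. This preserves (\ref{eq:margins}) and reduces the number of nonzero terms, a contradiction. So these pairs form a forest.

Now consider the bipartite multigraph with $m(x,j)$ edges between $x$ and $j$. Its maximum degree is $k$, so by K\H{o}nig's theorem it has a proper edge colouring with the colours $\Z/k\Z$. Each column $j$ and each $c \in C$ has degree $k$, and therefore meets every colour exactly once. Let $f_{ij}$ be the element joined to $j$ in colour $i$. Then $T=(f_{ij})$ is the required table.
\end{proof}

The next three lemmas each remove one column from a table. In two of them we pass from words $w_i'$ of length $r-1$ to words $w_i=b_iw_i'$ of length $r$. The windows are then related by
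\begin{equation}\label{eq:windows}
W(i,t)=\{b_{i+1}\} \cup W'(i,t-1) \quad \text{for } 1 \le t \le r.
\end{equation}
Since $W(i,0)=W(i-1,r)$, this describes all windows.

\begin{lem}\label{lem:easy}
Suppose column $j$ of $T$ contains no fixed symbol, or consists of $k$ copies of one fixed symbol. Let $T'$ be obtained by deleting column $j$. If $T'$ is orderable, then so is $T$.
\end{lem}
\begin{proof}
In the first case put $b_i=f_{ij}$. By (\ref{eq:windows}) every window is good, as $b_{i+1}$ can represent column $j$. In the second case the fixed symbol occurs in no other column. We keep the words of $T'$ and let this symbol represent column $j$.
\end{proof}

\begin{lem}\label{lem:absorb}
Suppose the fixed symbol $c$ occurs in exactly two columns $j$ and $\ell$, and that it is the only fixed symbol in column $j$. Let $T'$ be obtained by replacing each entry $f_{i\ell}=c$ with $f_{ij}$ and then deleting column $j$. Then $T'$ is a table, $\Gamma(T')$ is a subgraph of $\Gamma(T)$, and if $T'$ is orderable then so is $T$.
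\end{lem}
\begin{proof}
The entry $f_{ij}$ is free precisely when $f_{i\ell}=c$. So $T'$ is a table with fixed symbols $C \setminus \{c\}$, and each of its rows has the same free symbols as the corresponding row of $T$. The graph $\Gamma(T')$ arises from $\Gamma(T)$ by deleting $c$ and $j$.

It remains to see that a set $W$ which is good for $T'$ is good for $T$. Choose representatives of the columns of $T'$ from $W \cup (C \setminus \{c\})$. If column $\ell$ is represented by a symbol that came from column $j$, let that symbol represent column $j$ and let $c$ represent column $\ell$. Otherwise keep all representatives and let $c$ represent column $j$.
\end{proof}

The third lemma is the step that closes up the circle.

\begin{lem}\label{lem:merge}
Suppose the fixed symbol $c$ occurs in two distinct columns $j$ and $\ell$, and that it is the only fixed symbol in each of them. Then there is a table $T'$ with $s-1$ columns such that $\Gamma(T')$ is isomorphic to a subgraph of $\Gamma(T)$, and if $T'$ is orderable then so is $T$.
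\end{lem}
\begin{proof}
In each row at most one of the entries $f_{ij}$, $f_{i\ell}$ equals $c$, and an entry different from $c$ is free. Call row $i$ \emph{double} if both entries are free, and \emph{single} otherwise. There is at least one single row, since $c$ occurs in column $j$.

We assign to each row $i$ a column $\sigma(i) \in \{j,\ell\}$. If row $i$ is single, $\sigma(i)$ is the column holding its free entry. If row $i$ is double, $\sigma(i)=\sigma(i')$, where $i'$ is the first single row in the sequence $i+1, i+2, \ldots$. Thus
\begin{equation}\label{eq:run}
\sigma(i)=\sigma(i+1) \quad \text{whenever row } i \text{ is double.}
\end{equation}
Let $\tau(i)$ be the column in $\{j,\ell\}$ different from $\sigma(i)$, and put
\[
b_i=f_{i,\sigma(i)}, \qquad v_i=f_{i,\tau(i)}.
\]
Every $b_i$ is free. The symbol $v_i$ is free if row $i$ is double, and equals $c$ if row $i$ is single. Let $T'$ be obtained from $T$ by replacing the two columns $j$ and $\ell$ with one column whose entries are the $v_i$. Then $T'$ is a table with the same fixed symbols as $T$, and $\Gamma(T')$ is isomorphic to $\Gamma(T)$ with the leaf $j$ deleted.

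Suppose the words $w_i'$ show that $T'$ is orderable, and put $w_i=b_iw_i'$. By (\ref{eq:windows}) a window has the form $W=\{b_{i+1}\} \cup W'$, where $W'$ is good for $T'$ and consists of free symbols from rows $i$ and $i+1$. Choose representatives of the columns of $T'$ from $W' \cup C$, and let $x$ be the representative of the new column. We claim that $x$ occurs in column $\tau(i+1)$ of $T$. There are three cases.
\begin{itemize}
\item If $x=c$, the claim holds because $c$ occurs in both $j$ and $\ell$.
\item If $x=v_{i+1}$, the claim holds by the definition of $v_{i+1}$.
\item If $x=v_i$ is free, then row $i$ is double, and $\tau(i)=\tau(i+1)$ by (\ref{eq:run}).
\end{itemize}
Now let $x$ represent column $\tau(i+1)$, let $b_{i+1}$ represent column $\sigma(i+1)$, and keep the other representatives. This shows that $W$ is good for $T$.
\end{proof}

\begin{prop}\label{prop:orderable}
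If $\Gamma(T)$ is a forest, then $T$ is orderable.
\end{prop}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. If some column is an isolated vertex of $\Gamma(T)$, or some fixed symbol has degree one, we are done by Lemma \ref{lem:easy} and induction. So we may assume that $\Gamma(T)$ has no isolated vertices and that all its leaves are columns.

Take a longest path in $\Gamma(T)$. It starts at a leaf $j$, followed by a fixed symbol $c$ of degree at least two. As the path cannot be made longer, at most one neighbour of $c$ fails to be a leaf. If $c$ is adjacent to a second leaf, Lemma \ref{lem:merge} applies. If not, $c$ has exactly two neighbours and Lemma \ref{lem:absorb} applies. In both cases the graph of the smaller table is a forest, so that table is orderable by induction, and then so is $T$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Suppose first that $n=kr$. By Edmonds' theorem $E$ is a disjoint union of $k$ bases. Fix a presentation of $M$ and let $T$ be the table from Lemma \ref{lem:forest}. Since $X_j(T) \subseteq X_j$, every set that is good for $T$ is a basis of $M$. By Proposition \ref{prop:orderable} the table is orderable, and the resulting word $w_1 \cdots w_k$ is a cyclic ordering of $M$. If instead $n-r$ divides $n$, we apply the first case to the gammoid $M^*$ and use Lemma \ref{lem:basic} (\ref{basic1}). \qed

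\begin{ex}
For the presentation (\ref{eq:triangle}) we can take
\[
T=\begin{pmatrix} c & b & d \\ a & c & d' \\ a' & b' & c \end{pmatrix}.
\]
Apply Lemma \ref{lem:merge} to the first two columns. Rows $1$ and $2$ are single, with $\sigma(1)=2$ and $\sigma(2)=1$. Row $3$ is double, so $\sigma(3)=\sigma(1)=2$. The symbols split off are $b$, $a$, $b'$, and what remains is
\[
T'=\begin{pmatrix} c & d \\ c & d' \\ a' & c \end{pmatrix}.
\]
The words of $T'$ are $d$, $d'$, $a'$. Hence the words of $T$ are $bd$, $ad'$, $b'a'$, which is the ordering in Example \ref{ex:triangle}.
\end{ex}

The theorem also applies to shorter windows, which is the setting of \cite{KUM}.

\begin{cor}
Let $M$ be a gammoid and let $w$ be a positive divisor of $n$. Then $E$ can be placed on a circle so that any $w$ consecutive elements are independent if and only if $w|Y| \le n\rk(Y)$ for all $Y \subseteq E$.
\end{cor}
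\begin{proof}
Necessity follows by the count that gave (\ref{eq:dense}). Conversely, the inequalities say that $w \le r$ and that the truncation of $M$ to rank $w$ is uniformly dense. The truncation is a gammoid: add the same $r-w$ new elements to $C$ and to every $X_j$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Prescribed bases}
B\'erczi, J\'anosik and M\'atrav\"olgyi \cite{BJM} consider a stronger problem, in which a partition of $E$ into bases is given and each of these bases must occupy an interval of the circle. For two bases this is Gabow's conjecture. Lemma \ref{lem:forest} may change the partition, but Proposition \ref{prop:orderable} never moves a free symbol to another row. So the stronger problem is solved whenever the presentation is a forest from the outset.

By a \emph{series-parallel graph} we mean a graph obtained from a single edge by repeatedly doubling or subdividing an edge.

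\begin{thm}\label{thm:sp}
Suppose the edge set of a series-parallel graph is the disjoint union of spanning trees $B_1, \ldots, B_k$. Then the edges of each $B_i$ can be arranged in a word $w_i$ so that $w_1 \cdots w_k$ is a cyclic ordering of the cycle matroid.
\end{thm}
\begin{proof}
We construct a presentation in which each edge lies in exactly one set $X_j$, and in which the pairs $(c,j)$ with $c \in C \cap X_j$ form a forest. For a single edge $e$ take $C=\emptyset$ and $X_1=\{e\}$. When an edge $e \in X_j$ is doubled, add the new edge to $X_j$.

When $e \in X_j$ is subdivided into $e'$ and $e''$, add a new element $c$ to $C$, replace $e$ by $c$ in $X_j$, and add the two sets $\{c,e'\}$ and $\{c,e''\}$. If $c$ represents $X_j$ in a transversal, then both $e'$ and $e''$ are used. These transversals correspond to the old spanning trees containing $e$. If $c$ represents one of the new sets, then exactly one of $e'$ and $e''$ is used. These transversals correspond to the old spanning trees avoiding $e$, extended by either half of $e$. So we obtain a presentation of the new cycle matroid, and it has the two stated properties.

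Let $T$ be a table whose $i$-th row represents $X_1, \ldots, X_s$ by the elements of $B_i \cup C$. Then $\Gamma(T)$ is a forest, and Proposition \ref{prop:orderable} gives the words.
\end{proof}

\begin{que}
Does Theorem \ref{thm:sp} hold for every partition of a gammoid into bases?
\end{que}

\section{Laminar and lattice path matroids}\label{sec:interval}
For some familiar gammoids we can prove Conjecture \ref{conj} for all $n$ and $r$. Call $M$ an \emph{interval matroid} if $E$ has a linear order such that a set $B$ of size $r$ is a basis if and only if
\begin{equation}\label{eq:interval}
|B \cap I| \le \rk(I) \quad \text{for every interval } I \text{ of } E.
\end{equation}
Bases always satisfy (\ref{eq:interval}). So $M$ is an interval matroid as soon as its bases are cut out, among the sets of size $r$, by upper bounds on some intervals.

A laminar matroid is defined by upper bounds on the members of a laminar family, and $E$ can be ordered so that all these members are intervals. The bases of a lattice path matroid are the sets of size $r$ satisfying upper and lower bounds on the initial segments of $E$, and a lower bound on an initial segment is an upper bound on the complementary final segment. Hence both classes consist of interval matroids.

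\begin{lem}\label{lem:minors}
If $M$ is an interval matroid and $Y \subseteq E$, then $M|Y$ and $M/Y$ are interval matroids for the induced orders.
\end{lem}
\begin{proof}
The intervals of $Y$ and of $E \setminus Y$ are the sets $I \cap Y$ and $I \setminus Y$, where $I$ is an interval of $E$. Let $B_1 \subseteq Y$ and $B_2 \subseteq E \setminus Y$ have sizes $\rk(Y)$ and $r-\rk(Y)$, and suppose they satisfy the inequalities (\ref{eq:interval}) for $M|Y$ and $M/Y$ respectively. By submodularity,
\[
|(B_1 \cup B_2) \cap I| \le \rk(I \cap Y)+\rk(I \cup Y)-\rk(Y) \le \rk(I)
\]
for every interval $I$. So $B_1 \cup B_2$ is a basis of $M$. Since $|B_1|=\rk(Y)$, it follows that $B_1$ is a basis of $M|Y$ and $B_2$ is a basis of $M/Y$. Given only one of the two sets, we can take the other to be any basis of the corresponding minor. This proves both statements.
\end{proof}

\begin{thm}\label{thm:interval}
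Conjecture \ref{conj} holds for interval matroids and their duals. In particular, it holds for all laminar matroids and all lattice path matroids.
\end{thm}
\begin{proof}
By Lemma \ref{lem:basic} (\ref{basic1}) it is enough to consider a uniformly dense interval matroid $M$. We use induction on $n$. If equality holds in (\ref{eq:dense}) for some proper nonempty subset, we are done by Lemma \ref{lem:minors} and Lemma \ref{lem:basic} (\ref{basic2}). So assume that the inequality is strict for all such subsets, and put $g=\gcd(n,r)$. Both sides of (\ref{eq:dense}) are divisible by $g$, and therefore
\begin{equation}\label{eq:slack}
r\,|Y|+g \le n\rk(Y) \quad \text{whenever } \emptyset \ne Y \ne E.
\end{equation}

Identify the ordered set $E$ with $\{0,1, \ldots, n-1\}$, and define the integers
\[
\pi(e)=er+\left\lfloor \frac{eg}{n} \right\rfloor, \qquad e \in E.
\]
For each $q \in \{0, \ldots, g-1\}$, the elements with $\lfloor eg/n \rfloor=q$ are $n/g$ consecutive integers. As $r/g$ is coprime to $n/g$, their values $\pi(e)$ run through all residues modulo $n$ that are congruent to $q$ modulo $g$. So $\pi$ induces a bijection $E \to \Z/n\Z$, and we place each element $e$ at position $\pi(e)$ on the circle.

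Let $W$ be the window occupying the positions $z, \ldots, z+r-1$. An element $e$ belongs to $W$ exactly when the set of integers
\[
A_e=\{\pi(e)-r+1, \ldots, \pi(e)\}
\]
contains a number congruent to $z$ modulo $n$. The sets $A_e$ are pairwise disjoint, because $\pi(e+1) \ge \pi(e)+r$. Let $I=\{a, \ldots, b\}$ be an interval different from $E$. The sets $A_e$ with $e \in I$ all lie in a range of
\[
\pi(b)-\pi(a)+r \ \le\ r\,|I|+g-1 \ <\ n\rk(I)
\]
consecutive integers, where the last inequality is (\ref{eq:slack}). Such a range contains at most $\rk(I)$ numbers congruent to $z$ modulo $n$. Hence $|W \cap I| \le \rk(I)$. The same holds for $I=E$, as $|W|=r$. So $W$ satisfies (\ref{eq:interval}) and is a basis.
\end{proof}

Two extensions of Theorem \ref{thm:main} remain beyond these arguments. The proof of Lemma \ref{lem:merge} needs a set of elements that meets every window exactly once, and such a set exists only when $r$ divides $n$. The proof of Lemma \ref{lem:forest} needs a presentation, which strongly base orderable matroids do not have in general.

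\begin{que}
Does every uniformly dense gammoid have a cyclic ordering?
\end{que}

\begin{que}
Does a strongly base orderable matroid have a cyclic ordering whenever its ground set is a disjoint union of bases?
\end{que}

\end{document}
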